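# The E-Posterior Risk Bound for Exponential Families: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünwald (2023, Theorem 1) determines, up to a factor $1+O(n^{-1/2})$, the risk assessment that the two-point e-posterior gives for the maximum likelihood estimator in a one-dimensional exponential family. We give a short, self-contained proof of the full theorem. It rests on one observation: the function to be maximized equals its Gaussian counterpart times $\exp(O(|\hat\theta-\theta|))$, on the whole parameter interval and at every sample size. We also recover the accompanying claim about Condition Zero, and show that the relative error is only $O(1/n)$ when the sample size is anticipated correctly.

## 1 Introduction and Overview

A risk bound is useful only if it is both valid and small. For the *e-posterior* of Grünwald (2023), validity is immediate. Take a positive statistic $S_\theta$ with $\mathbf E_\theta[S_\theta]\le 1$ for each $\theta$, and put $\bar P(\theta\mid y)=1/S_\theta(y)$. A decision rule $\delta$ with loss $L\ge0$ receives the assessment
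$$\bar R(y)=\sup_\theta\ \bar P(\theta\mid y)\,L(\theta,\delta(y)).$$
Then $L(\theta,\delta(y))\le S_\theta(y)\bar R(y)$, so $\mathbf E_\theta[L/\bar R]\le1$, where $0/0:=0$. This is Grünwald's one-line argument for his Proposition 1.

The work lies in showing that $\bar R$ is small. That is the content of his paper's only theorem, stated in its Supplementary Material, and it is the result we reprove here.

**Formal Definitions.** We consider i.i.d. data from a regular one-dimensional exponential family, with densities $\exp(\beta\phi(x)-\psi(\beta))$. Here $\phi$ is not almost surely constant, and the canonical parameter space $\{\beta:\psi(\beta)<\infty\}$ is an open interval. The result does not depend on the parameterization, so we index the family by the mean $\theta=\psi'(\beta)$, which ranges over an open interval $\Theta$. The map $\theta\mapsto\beta(\theta)$ is smooth, and its derivative is the Fisher information $I(\theta)>0$ (Barndorff-Nielsen, 1978).

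For data $y=x^n$, let $\hat\theta=n^{-1}\sum_i\phi(x_i)$. This is the maximum likelihood estimator whenever it lies in $\Theta$. The KL divergence for a single outcome is
$$D(a\|b)=(\beta(a)-\beta(b))\,a-\psi(\beta(a))+\psi(\beta(b)).$$
We need two identities. Substituting the densities gives
$$\log\frac{p_{\theta'}(y)}{p_\theta(y)}=n\,(\beta(\theta')-\beta(\theta))\,(\hat\theta-\theta)-nD(\theta\|\theta').\tag{1}$$
Differentiating $D$ in its second argument and using the mean value theorem for integrals gives
$$D(a\|b)=\int_a^b(s-a)I(s)\,ds=\tfrac12 I(\xi)(a-b)^2\quad\text{for some $\xi$ between $a$ and $b$.}\tag{2}$$

By (2), $D$ increases when either argument moves away from the other. Also, $D(a\|b)\to\infty$ as $b$ approaches either end of $\Theta$. At an infinite end of the canonical space this follows from strict convexity in $\beta(b)$. At a finite end, $\psi\to\infty$ by regularity and Fatou's lemma.

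Given an *anticipated sample size* $n^*>0$, there are therefore unique points $\theta^-<\theta<\theta^+$, continuous in $\theta$, with $D(\theta\|\theta^\pm)=1/n^*$. The two-point e-posterior and the loss are
$$\bar P(\theta\mid y)=\frac{p_\theta(y)}{\frac12p_{\theta^-}(y)+\frac12p_{\theta^+}(y)},\qquad L(\theta,\hat\theta)=2D(\hat\theta\|\theta).$$

Finally, put
$$F(z)=\frac{z^2}{e^z+e^{-z}}.$$
This function is even. On $z>0$ its logarithmic derivative $2/z-\tanh z$ is strictly decreasing, with a single zero $z^*\approx2.0653$. So $F$ increases on $[0,z^*]$, decreases afterwards, and has maximum $\kappa:=F(z^*)\approx0.5322$.

**Theorem 1 [Grünwald, 2023].** *Let $\Theta^\circ\subset\Theta$ be a compact interval of positive length, and let $0<c\le1$. There is a constant $C^*$ such that for all $n\ge1$, all $n^*$ with $c\le n^*/n\le1/c$, and all $y=x^n$ with $\hat\theta\in\Theta^\circ$,*
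$$\max_{\theta\in\Theta^\circ}L(\theta,\hat\theta)\,\bar P(\theta\mid y)=\frac1n\cdot\frac{n^*}{n}\cdot e^{n/n^*}\cdot\kappa\cdot f_n,\qquad |f_n-1|\le\sqrt{C^*/n}.\tag{3}$$
*For $n=n^*$ the maximum is thus $e\kappa f_n/n$, where $e\kappa\approx1.4467$.*

**Contents of this Paper.** Section 2 proves Theorem 1, using only the facts above. Section 3 gives two by-products that the proof does not need. Section 4 compares the argument with earlier work. First we look at the case in which everything is exact.

**Example 1 [Normal Location].** Write
$$r=\frac n{n^*},\qquad t=\hat\theta-\theta,\qquad z=\sqrt{2rnI(\theta)}\cdot t.\tag{4}$$
For the family $N(\theta,1)$ we have $I=1$, $\beta(\theta)=\theta$ and $\theta^\pm=\theta\pm\sqrt{2/n^*}$. By (1), the two likelihood ratios $p_{\theta^\pm}(y)/p_\theta(y)$ equal $e^{\pm z-r}$. Hence
$$L=\frac{z^2}{2rn},\qquad \bar P=\frac{e^r}{\cosh z},\qquad L\bar P=\frac{e^r}{rn}F(z).$$
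This calculation, which is Grünwald's, explains the constants in (3).

## 2 A Global Comparison with the Gaussian Case

We keep the notation (4) for a general family, so that $c\le r\le1/c$. All constants, including those implicit in $O(\cdot)$, depend only on the family, $\Theta^\circ$ and $c$. An $O(\cdot)$ term may have either sign.

**Lemma 1 [Gaussian Comparison].** *For all $n\ge1$ and all $\theta,\hat\theta\in\Theta^\circ$,*
$$L(\theta,\hat\theta)=\frac{z^2}{2rn}\,e^{O(|t|)},\qquad \bar P(\theta\mid y)=\frac{e^r}{\cosh z}\,e^{O(|t|)}.$$

**Proof.** Write $\Theta^\circ=[u,v]$, and choose $u'<u$ and $v'>v$ with $D(u\|u')=D(v\|v')=1/c$. Since $1/n^*\le1/c$, monotonicity of $D$ shows that $J=[u',v']$ contains $\theta^\pm$ for every $\theta\in\Theta^\circ$. On the compact interval $J$, the function $\log I$ is bounded and Lipschitz.

By (2), $L=I(\xi)t^2=I(\theta)t^2e^{O(|t|)}$. This is the first claim.

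For the second, put $h=\sqrt{2/n^*}=O(1)$. By (2), $\theta^\pm-\theta=\pm h/\sqrt{I(\xi_1)}=O(h)$. The mean value theorem then gives
$$\beta(\theta^\pm)-\beta(\theta)=\pm h\,\frac{I(\xi_2)}{\sqrt{I(\xi_1)}}=\pm h\sqrt{I(\theta)}+O(h^2),$$
because $\xi_1$ and $\xi_2$ lie between $\theta$ and $\theta^\pm$. Insert this in (1). Since $nh\sqrt{I(\theta)}\,t=z$ and $nh^2=2r=O(1)$, we obtain
$$\frac{p_{\theta^\pm}(y)}{p_\theta(y)}=e^{\pm z-r}\,e^{O(|t|)}.$$
Average the two ratios and take the reciprocal. $\square$

**Proof of Theorem 1.** Let (3) define $f_n$. Multiplying the two formulas of Lemma 1 gives, for a constant $K>0$,
$$\kappa f_n=\max_{\theta\in\Theta^\circ}F(z)\,e^{\eta(\theta)},\qquad|\eta(\theta)|\le K|t|\le\varepsilon|z|,\tag{5}$$
where $\varepsilon=K/\sqrt{2cn\min_{\Theta^\circ}I}$.

Let $w$ be the length of $\Theta^\circ$. The endpoint farthest from $\hat\theta$ has $|t|\ge w/2$. So there is a constant $n_0$ such that, for $n\ge n_0$, we have $\varepsilon\le1/4$ and $|z|\ge3$ at that endpoint. For these $n$ we claim that
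$$e^{-3\varepsilon}\le f_n\le e^{3\varepsilon}.\tag{6}$$

*Upper bound.* For $z\ge3$, the logarithmic derivative of $F(z)e^{\varepsilon z}$ is at most $\frac23-\tanh3+\frac14<0$. Hence $F(z)e^{\varepsilon|z|}\le\kappa e^{3\varepsilon}$ for every real $z$.

*Lower bound.* The quantity $z$ is continuous in $\theta$ and vanishes at $\theta=\hat\theta$. So some $\theta\in\Theta^\circ$ has $|z|=z^*<3$. At this point $F(z)e^{\eta(\theta)}\ge\kappa e^{-3\varepsilon}$.

This proves (6), and thus $|f_n-1|=O(n^{-1/2})$ for $n\ge n_0$. For $n<n_0$, (5) gives $0\le f_n\le e^{Kw}$, so these cases are covered by enlarging $C^*$. $\square$

## 3 Condition Zero and the Size of the Error

*Condition Zero* asks that the assessment stay the same when $\bar P$ is replaced by $\min\{1,\bar P\}$. Grünwald's proof also locates the maximizer in (3), and thereby verifies this condition for $n=n^*$ large. Both conclusions follow from (5).

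**Proposition 1 [The Maximizer].** *In the setting of Theorem 1, at every maximizing $\theta$,*
$$|z|=z^*+o(1),\qquad \bar P(\theta\mid y)=\frac{e^r}{\cosh z^*}+o(1)$$
*as $n\to\infty$, uniformly in $r$ and $\hat\theta\in\Theta^\circ$. For $n=n^*$ the limiting value of $\bar P$ is approximately $0.678$.*

*For every $r_0<\log\cosh z^*\approx1.388$ and all sufficiently large $n$, Condition Zero holds whenever $r\le r_0$ and $\hat\theta\in\Theta^\circ$.*

**Proof.** For $\varepsilon\le1/4$ and all real $z$,
$$F(z)(e^{\varepsilon|z|}-1)\le\varepsilon|z|^3e^{-3|z|/4}=O(\varepsilon).$$
By (5) and (6), every maximizer therefore has $F(z)\ge\kappa-O(\varepsilon)$. The shape of $F$ forces $|z|\to z^*$. Hence $t=O(n^{-1/2})$, and Lemma 1 gives the value of $\bar P$. If $r\le r_0$, this value is eventually below $1$, and then capping does not change the maximum. $\square$

Carrying the expansions in Lemma 1 one term further reveals a cancellation.

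**Proposition 2 [A Sharper Error Term].** *In the setting of Theorem 1,*
$$f_n=1+O\!\left(\frac{|1-n/n^*|}{\sqrt n}+\frac1n\right).$$
*On the other hand, fix $r\ne1$ and an interior point $\hat\theta$ of $\Theta^\circ$ with $I'(\hat\theta)\ne0$. Then $f_n\ge1+\gamma/\sqrt n$ for some $\gamma>0$ and all large $n$.*

**Proof.** By Theorem 1 we may assume that $n$ is large. Write $I=I(\theta)$, $g=I'(\theta)/I(\theta)$ and $d=\theta^\pm-\theta=O(h)$. Expanding $I(s)$ around $\theta$ in (2) and in $\beta'=I$ gives
$$h^2=Id^2\big(1+\tfrac23gd+O(d^2)\big),\qquad \beta(\theta^\pm)-\beta(\theta)=Id\big(1+\tfrac12gd+O(d^2)\big).$$
The first formula yields $\pm h\sqrt I=Id\,(1+\frac13gd+O(d^2))$, so
$$\beta(\theta^\pm)-\beta(\theta)=\pm h\sqrt I+\tfrac16gh^2+O(h^3).$$
By (1), the two log-likelihood ratios equal $\pm z-r+\frac13rgt+O(h|t|)$.

Likewise, (2) gives $L=It^2\exp(\frac13gt+O(t^2))$. Therefore
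$$L\bar P=\frac{e^r}{rn}\,F(z)\exp\!\Big(\tfrac13(1-r)gt+O(t^2+h|t|)\Big).\tag{7}$$

Where $z$ is bounded, $t=O(n^{-1/2})$ and the remainder in (7) is $O(1/n)$. For the upper bound on $f_n$, apply (7) at a maximizer, where $z$ is bounded by Proposition 1. For the lower bound, apply it at a point with $|z|=z^*$.

If $\hat\theta$ is a fixed interior point, both values $z=\pm z^*$ are attained for large $n$. At those points $|t|$ has exact order $n^{-1/2}$, and $g\to I'(\hat\theta)/I(\hat\theta)$. Choosing the sign that makes $(1-r)gt$ positive proves the last claim. $\square$

## 4 Additional Background and Discussion

**The Original Proof.** The theorem, the e-posterior and the function $F$ are due to Grünwald (2023), who relates the two-point construction to the uniformly most powerful Bayesian tests of Johnson (2013). His is the only earlier proof we know. It has three stages:

1. A tail estimate handles $\theta$ outside a window of width $O(n^{-1/2})$ around $\hat\theta$.
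2. The window is rescaled, and the Gaussian calculation is repeated inside it with error terms.
3. The local maximizers are located, and their value is compared with the tail estimate.

The argument is presented for $n=n^*$, with the local calculation only outlined.

We use the same elementary ingredients, but measure the error by $|\hat\theta-\theta|$ and keep it in the exponent. One estimate then holds for all $\theta$, $n$ and $n^*$ under consideration. There is no window and no separate tail estimate for the family, and the theorem is proved without locating a maximizer.

**Related Work.** Bounding a convex function globally by a quadratic times an exponential factor is a familiar device from generalized self-concordance (Bach, 2010; see Liu et al., 2024, for exponential families). The first formula of Lemma 1 is an elementary instance. What makes it sufficient here is that the e-posterior has an error of the same form, because $nh^2$ is bounded. Andrews and Chen (2025) and Koning (2026) develop the general theory of e-value-based loss bounds; we use none of their results.

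**The Hypotheses.** Positive length of $\Theta^\circ$ is implicit in the original statement. It is necessary, since for a single point the left side of (3) is zero. The original statement first mentions $\hat\theta\in\Theta$ and then gives its precise claim for $\hat\theta\in\Theta^\circ$, which is the claim proved here. The restriction cannot be dropped. In Example 1, if $\hat\theta$ stays a fixed distance outside $\Theta^\circ$, then $|z|$ has order $\sqrt n$ throughout $\Theta^\circ$ and $f_n\to0$.
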